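# A short solution of the de Bruin–Sharma problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The de Bruin–Sharma problem asks which inequalities $\sum|w_k|^4\le\alpha\sum|z_j|^4+\beta(\sum|z_j|^2)^2$ hold between the zeros $z_j$ and the critical points $w_k$ of all polynomials of degree $n$ with $\sum z_j=0$. Tang and Zhang solved it in 2025. We give a short, self-contained proof of their theorem. Averaging reduces the inequality to real zeros, a perturbation reduces it to two distinct zeros, and there the answer can be read off. The proof uses no earlier quartic inequality, no Lagrange multipliers and no sum-of-squares identity, and it treats odd and even $n$ together.

## 1. The theorem

For a polynomial $f$, let $S_r(f)$ be the sum of $|\zeta|^r$ over the zeros $\zeta$ of $f$, counted with multiplicity. Call $f$ *centred* if it is monic and its zeros sum to $0$.

Fix $n\ge4$. The de Bruin–Sharma problem [4, Problem 6.24] asks for the set $\Omega(n)$ of pairs $(\alpha,\beta)\in\mathbb R_{\ge0}^2$ such that

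$$
S_4(p')\le \alpha\,S_4(p)+\beta\,S_2(p)^2 \tag{1}
$$

for every centred complex polynomial $p$ of degree $n$. Put

$$
\alpha_0=\frac{n-4}{n},\qquad \beta_0=\frac{2}{n^2},\qquad
\kappa_-=\frac{n}{\lfloor n^2/4\rfloor}-\frac3n,\qquad
\kappa_+=\frac{n}{n-1}-\frac3n .
$$

**Theorem** (Tang and Zhang [11, Theorem 1.4]). *A pair $(\alpha,\beta)\in\mathbb R_{\ge0}^2$ lies in $\Omega(n)$ if and only if*

$$
\kappa\,(\alpha-\alpha_0)+(\beta-\beta_0)\ge0\qquad\text{for }\kappa=\kappa_-\text{ and }\kappa=\kappa_+ . \tag{2}
$$

*Equivalently, $\Omega(n)$ consists of the points that are coordinatewise at least some point of the convex hull of $(0,\beta_*)$, $(\alpha_0,\beta_0)$ and $(\alpha_*,0)$, where*

$$
\beta_*=\frac{(n-2)^4+n-2}{n^2(n-1)^2},\qquad
\alpha_*=\begin{cases}\dfrac{n-2}{n},& n\text{ even},\\[2ex]
\dfrac{n^3-2n^2+3n-14}{n(n^2+3)},& n\text{ odd}.\end{cases}
$$

The second description is the one stated in [11].

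### Earlier work

De Bruin and Sharma [1] conjectured that $(\alpha_0,\beta_0)\in\Omega(n)$. Cheung and Ng [2] proved this using companion matrices, and Kushel and Tyaglov [6] proved a stronger inequality using circulants. Georgiev, Gómez-Serrano, Tao and Wagner [4] conjectured that $\Omega(n)$ contains $(0,\beta_*)$ and, for odd $n$, the point $(\alpha_*,0)$.

The only complete solution I know of is that of Tang and Zhang [11]. It establishes the three vertices separately, from the following ingredients.

1. The Cheung–Ng and Kushel–Tyaglov inequalities, which are quoted.
2. The bound $S_4\ge\kappa_-S_2^2$ for real zeros and odd $n$. It is proved by first- and second-order Lagrange conditions and a case analysis (Lemma 2.2), then adapted to complex zeros (Theorem 2.1).
3. The bound $S_4\le\kappa_+S_2^2$ for real zeros (Lemma 2.4). It is proved by a sum-of-squares identity, which is verified in an appendix through five auxiliary identities.
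4. A second Lagrange multiplier argument, in $\mathbb R^{2n}$, which extends the last bound to complex zeros (Theorem 2.3).

The two real bounds also occur in older literature. The upper one is Dalén's bound for the kurtosis [3]; see [10] for a simple proof. The lower one is equivalent to the nonnegativity of the form $L_n$ in [5], where it is deduced from a theorem of Choi, Lam and Reznick. Even with these substitutions, the route above needs the Kushel–Tyaglov inequality, the two real bounds, and two different passages from real to complex zeros.

Recently Zhang [13] found the best constant in $S_r(p')\le C\,S_r(p)$ for every $r>0$. For $r=4$ this recovers the vertex $(\alpha_*,0)$.

### What is new

The contribution of this note is the proof. Instead of proving the three vertex inequalities, we keep $(\alpha,\beta)$ arbitrary and reduce (1) itself to polynomials with two distinct zeros. The key observation is that the term $S_2(p)^2$ behaves correctly under averaging over projections, so the complex problem has the same answer as the real one. In the real problem, both sides of (1) are affine in the coefficients of $p$ once $S_2(p)$ is fixed.

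None of the ingredients 1–4 is used as an input. The Cheung–Ng theorem and both conjectures of [4] come out together as consequences.

The two devices we use are known.

- The lemma below is a special case of Pereira's projection theorem [8, Theorem 4.6], conjectured by Katsoprinakis. Its proof uses the matrix model of Pereira [8] and Malamud [7]. Zhang [13] used the projection theorem to reduce the inequalities $S_r(p')\le C\,S_r(p)$ to real zeros.
- The perturbation in Step 2 is the one in Riener's proof [9] of Timofte's half-degree principle [12]. The quartic case of that principle is due to Choi, Lam and Reznick (see [5]).

We prove what we need of both. The only facts assumed are Cramer's rule, Schur's triangularization, the Cauchy–Schwarz inequality, Newton's identities and elementary real analysis.

## 2. The proof

**Lemma.** *Let $p=\prod_{j=1}^n(z-z_j)$ have critical points $w_1,\dots,w_{n-1}$, and let $q=\prod_{j=1}^n(z-\operatorname{Re}z_j)$. Then $\sum_k(\operatorname{Re}w_k)^4\le S_4(q')$.*

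*Proof.* Write the operator $D=\operatorname{diag}(z_1,\dots,z_n)$ in an orthonormal basis of $\mathbb C^n$ whose last vector is $e=(1,\dots,1)/\sqrt n$. Let $A$ be the upper left $(n-1)\times(n-1)$ block. By Cramer's rule,

$$
\frac{\det(zI-A)}{p(z)}=\big\langle (zI-D)^{-1}e,\,e\big\rangle=\frac1n\sum_{j}\frac1{z-z_j}=\frac{p'(z)}{n\,p(z)} .
$$

So the eigenvalues of $A$ are the $w_k$. The Hermitian matrix $B=(A+A^*)/2$ is the corresponding block of $(D+D^*)/2=\operatorname{diag}(\operatorname{Re}z_j)$. By the same formula, its eigenvalues are the zeros of $q'$.

By Schur's theorem, we may choose the first $n-1$ basis vectors so that $A$ is triangular. Then $B_{kk}=\operatorname{Re}w_k$, after renumbering. Every Hermitian matrix $M$ satisfies $(M_{kk})^2\le\sum_l|M_{kl}|^2=(M^2)_{kk}$. Applying this to $B$ and then to $B^2$ gives $(\operatorname{Re}w_k)^4\le(B^4)_{kk}$. Now sum over $k$ and use $\operatorname{tr}B^4=S_4(q')$. $\square$

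Fix $\alpha,\beta\ge0$. From now on, $p$ denotes a centred polynomial of degree $n$.

### Step 1. It suffices to check (1) for real zeros.

Suppose (1) holds whenever the zeros are real. Let $p$ have complex zeros $z_j$ and critical points $w_k$. For each angle $\theta$, the real numbers $x_j=\operatorname{Re}(e^{i\theta}z_j)$ sum to $0$. Apply the lemma to the polynomial with zeros $e^{i\theta}z_j$, and then apply (1) to $\prod_j(z-x_j)$. This gives

$$
\sum_k\big(\operatorname{Re}(e^{i\theta}w_k)\big)^4\le\alpha\sum_jx_j^4+\beta\sum_{j,l}x_j^2x_l^2 .
$$

Average over $\theta\in[0,2\pi]$. For every $\zeta\in\mathbb C$, the mean of $(\operatorname{Re}(e^{i\theta}\zeta))^4$ is $\frac38|\zeta|^4$. By Cauchy–Schwarz, the mean of $x_j^2x_l^2$ is therefore at most $\frac38|z_j|^2|z_l|^2$. Since $\beta\ge0$, cancelling $\frac38$ gives (1) for $p$.

### Step 2. It suffices to check (1) for at most two distinct real zeros.

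Let $p=z^n+a_2z^{n-2}+a_3z^{n-3}+a_4z^{n-4}+\cdots$ have real zeros. Newton's identities give

$$
S_2(p)=-2a_2,\qquad S_4(p)=2a_2^2-4a_4 .
$$

The centred polynomial $p'/n$ also has real zeros, by Rolle's theorem. So the same formulas apply to it, with $\frac{n-2}{n}a_2$ and $\frac{n-4}{n}a_4$ in place of $a_2$ and $a_4$. (For $n=4$ the latter coefficient is $0$, as it should be for a cubic.) Hence

$$
S_4(p')=2\Big(\frac{n-2}{n}\Big)^2a_2^2-4\,\frac{n-4}{n}\,a_4=\alpha_0S_4(p)+\beta_0S_2(p)^2 ,
$$

an identity that goes back to [1]. For real zeros, (1) therefore says that

$$
\Delta(p):=(\alpha-\alpha_0)\,S_4(p)+(\beta-\beta_0)\,S_2(p)^2\ge0 . \tag{3}
$$

Fix $a_2\le 0$, and let $K$ be the set of all $p$ with real zeros and this value of $a_2$. It is compact, being a continuous image of the sphere $\{x\in\mathbb R^n:\sum x_j=0,\ \sum x_j^2=-2a_2\}$. On $K$, the function $\Delta$ is an affine function of $a_4$.

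Among the minimizers of $\Delta$ on $K$, choose $p$ with $a_3$ as large as possible. Suppose $p$ has at least three distinct zeros. Then $p=gh$, where $g$ is a monic cubic with three distinct real zeros and $h$ is monic of degree $n-3$ with real zeros. For small $\varepsilon>0$, the cubics $g\pm\varepsilon$ still have three real zeros. So both polynomials

$$
(g\pm\varepsilon)h=p\pm\varepsilon h
$$

have real zeros, and they lie in $K$ because $\deg h=n-3$. Their values of $\Delta$ average to the minimum $\Delta(p)$, so both are minimizers. But $p+\varepsilon h$ has $a_3+\varepsilon$ in place of $a_3$, a contradiction.

Thus the minimum of $\Delta$ on $K$ is attained at a polynomial with at most two distinct zeros.

### Step 3. Two distinct zeros.

For $p=z^n$, inequality (1) is trivial. Since (1) is invariant under scaling the zeros, it remains to consider

$$
p=(z-\ell)^m(z+m)^\ell,\qquad m+\ell=n,\quad m,\ell\ge1 .
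$$

Here $S_2(p)=nm\ell$ and $S_4(p)=m\ell(m^3+\ell^3)=nm\ell\,(n^2-3m\ell)$. After division by $S_2(p)^2$, inequality (3) becomes

$$
\Big(\frac{n}{m\ell}-\frac3n\Big)(\alpha-\alpha_0)+(\beta-\beta_0)\ge0 . \tag{4}
$$

By Steps 1 and 2, $(\alpha,\beta)\in\Omega(n)$ if and only if (4) holds for all such $m,\ell$. The left side of (4) is monotone in $m\ell$, whose smallest and largest values are $n-1$ and $\lfloor n^2/4\rfloor$. These two values give exactly (2).

### The vertices.

It remains to translate (2) into the second description. The two boundary lines in (2) pass through $(\alpha_0,\beta_0)$ and have slopes $-\kappa_+<-\kappa_-<0$. So the condition with $\kappa_+$ is the stronger one for $\alpha\le\alpha_0$, and the condition with $\kappa_-$ is the stronger one for $\alpha\ge\alpha_0$. Hence $\Omega(n)$ consists of the points that are coordinatewise at least some point of the broken line through

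$$
(0,\ \beta_0+\kappa_+\alpha_0),\qquad(\alpha_0,\beta_0),\qquad(\alpha_0+\beta_0/\kappa_-,\ 0).
$$

(For $n=4$ the first two points coincide.) Since $\Omega(n)$ is convex, the broken line may be replaced by the convex hull of these three points.

Finally,

$$
\beta_0+\kappa_+\alpha_0=\frac{(n-2)(n^2-5n+7)}{n^2(n-1)}=\beta_* .
$$

Also $\kappa_-=\frac1n$ for even $n$ and $\kappa_-=\frac{n^2+3}{n(n^2-1)}$ for odd $n$, which gives $\alpha_0+\beta_0/\kappa_-=\alpha_*$ in both cases. This proves the theorem. $\blacksquare$

## References

[1] M. G. de Bruin and A. Sharma, On a Schoenberg-type conjecture, *J. Comput. Appl. Math.* 105 (1999), 221–228.

[2] W. S. Cheung and T. W. Ng, A companion matrix approach to the study of zeros and critical points of a polynomial, *J. Math. Anal. Appl.* 319 (2006), 690–707.

[3] J. Dalén, Algebraic bounds on standardized sample moments, *Statist. Probab. Lett.* 5 (1987), 329–331.

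[4] B. Georgiev, J. Gómez-Serrano, T. Tao and A. Z. Wagner, Mathematical exploration and discovery at scale, arXiv:2511.02864 (2025).

[5] C. Goel, S. Kuhlmann and B. Reznick, On the Choi–Lam analogue of Hilbert's 1888 theorem for symmetric forms, *Linear Algebra Appl.* 496 (2016), 114–120; arXiv:1505.08145.

[6] O. Kushel and M. Tyaglov, Circulants and critical points of polynomials, *J. Math. Anal. Appl.* 439 (2016), 634–650.

[7] S. M. Malamud, Inverse spectral problem for normal matrices and the Gauss–Lucas theorem, *Trans. Amer. Math. Soc.* 357 (2005), 4043–4064.

[8] R. Pereira, Differentiators and the geometry of polynomials, *J. Math. Anal. Appl.* 285 (2003), 336–348.

[9] C. Riener, On the degree and half-degree principle for symmetric polynomials, *J. Pure Appl. Algebra* 216 (2012), 850–856; arXiv:1001.4464.

[10] R. Sharma and R. Bhandari, Skewness, kurtosis and Newton's inequality, arXiv:1309.2896 (2013).

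[11] Q. Tang and T. Zhang, Sharp Schoenberg type inequalities and the de Bruin–Sharma problem, arXiv:2508.10341 (2025).

[12] V. Timofte, On the positivity of symmetric polynomial functions. Part I: General results, *J. Math. Anal. Appl.* 284 (2003), 174–190.

[13] T. Zhang, Kushel–Tyaglov's problem, sharp Schoenberg-type inequalities and majorization relations between zeros and critical points, arXiv:2611.31058 (2026).
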